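\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\gon}{\operatorname{gon}}

\begin{document}

\title{Gonality of Graphs under Subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the gonality of a graph, and its analogues in higher rank,
can vary when every edge is subdivided into $k$ parts. Up to an additive
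constant, a function of $k$ occurs if and only if it is eventually periodic
and does not increase when $k$ is replaced by a multiple. Finitely many ranks
can be prescribed independently. In particular, subdivisions of bounded order
do not suffice to compute the gonality of the associated metric graph.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and terminology}

The following symbols have the same meaning in all sections.

\begin{list}{}{\setlength{\labelwidth}{5em}\setlength{\leftmargin}{6em}}
\item[$\NN$] the set of positive integers.
\item[$G$, $H$] graphs, that is, finite connected multigraphs with no loops.
\item[$g(G)$] the genus $|E(G)|-|V(G)|+1$.
\item[$\Gamma_G$] the metric graph obtained by giving each edge of $G$
length $1$.
\item[$\sigma_k(G)$] the graph obtained by replacing each edge of $G$ with a
path of $k$ edges. Its vertices are regarded as points of $\Gamma_G$, spaced
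$1/k$ apart.
\item[$\Div_k(G)$] the group $\Div(\sigma_k(G))$, regarded as a subgroup of
$\Div(\Gamma_G)$.
\item[$\gon_r$] the least degree of a divisor of Baker--Norine rank at least
$r$, on a graph or a metric graph. The {\em gonality} is $\gon_1$.
\end{list}

\medskip

A function $\varphi:\NN\to\ZZ$ is {\em eventually periodic} if there is an
$N\in\NN$ with $\varphi(k+N)=\varphi(k)$ for all large $k$. A subset of $\NN$
is eventually periodic if its characteristic function is. We call $\varphi$
{\em admissible} if it is eventually periodic and
\[
\varphi(mk)\le\varphi(k)\qquad\text{for all } m,k\in\NN .
\]

\subsection{Overview}

Let $G$ be the dual graph of a regular semistable model of a curve. An
extension of the ground field with ramification index $k$ replaces $G$ by
$\sigma_k(G)$. For this reason, Baker's Specialization Lemma \cite{Baker}
turns existence theorems for curves over algebraically closed fields into
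existence theorems on {\em some} subdivision of $G$. To descend to $G$ itself,
Baker conjectured \cite[Conjecture 3.14]{Baker} that $\gon_r(\sigma_k(G))$ is
independent of $k$ and equal to $\gon_r(\Gamma_G)$.

Van Dobben de Bruyn, Smit and van der Wegen \cite[Theorem 1.3]{DSW} proved
that
\begin{equation}\label{eq:min}
\gon_r(\Gamma_G)=\min_{k}\,\gon_r(\sigma_k(G)),
\end{equation}
and they disproved the conjecture by constructing graphs with
\[
\gon_1(G)=6n,\qquad \gon_1(\sigma_2(G))=\gon_1(\Gamma_G)=5n .
\]
They also bounded the least $k$ attaining the minimum in (\ref{eq:min}), in
terms of the size of $G$. When the Brill--Noether number is nonnegative,
Christ and Ma \cite{ChristMa} gave a bound depending only on $g,r,d$ for the
subdivision needed to obtain a divisor of degree $d$ and rank $r$. These
results leave room for a corrected form of Baker's conjecture. For instance,
the minimum in (\ref{eq:min}) might always be attained at $k=2$, or
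subdivisions of odd order might never change the gonality.

Our main result describes all the functions $k\mapsto\gon_r(\sigma_k(G))$, up
to additive constants. It rules out every correction of this kind.

\begin{theorem}\label{MainTheorem}
Let $\varphi_1,\dots,\varphi_R:\NN\to\ZZ$ be functions. The following are
equivalent:
\begin{enumerate}
\item There are a graph $G$ and integers $c_1,\dots,c_R$ such that
\[
\gon_r(\sigma_k(G))=\varphi_r(k)+c_r
\qquad\text{for all } k\in\NN \text{ and } 1\le r\le R.
\]
\item Each $\varphi_r$ is admissible.
\end{enumerate}
When these conditions hold, $G$ can be chosen to be simple and planar, with
treewidth at most $2$.
\end{theorem}

The constants cannot be omitted, since the ratio between the discrete and the
metric gonality is at most $2$ \cite{DSW}.

The proof replaces gonality by a more flexible invariant: the least degree of
a divisor $D$ such that $|D-A|\neq\emptyset$ for every $A$ in a given finite
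set of divisors. In \S\ref{ReductionSection} we prove a ``Reduction Lemma''
(Lemma~\ref{ReductionLemma}), which expresses such invariants as gonalities of
a larger graph. In \S\ref{EquationSection} we show that they can detect
whether a system of linear equations has a solution in the unit cube with
denominator $k$. These two steps are combined in \S\ref{MainSection}, which
also contains some consequences of the theorem.
Appendix~\ref{CyclicAppendix} constructs the graphs with cyclic Jacobian to
which the Reduction Lemma is applied.

Baker's subdivision conjecture would have implied his Brill--Noether existence
conjecture for finite graphs \cite[Conjecture 3.9(1)]{Baker}. We do not settle
the latter, which remains open (see \cite{Manjunath} and
Remark~\ref{BNRemark}).

\subsection{Divisors and linear systems on graphs and metric graphs}

We use the sign conventions of \cite{Baker}. A rational function $f$ on a
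metric graph is a continuous piecewise affine function with integer slopes.
The coefficient of its divisor $(f)$ at a point is minus the sum of the
outgoing slopes there. Along an edge, therefore, the slope of $f$ drops at a
zero and rises at a pole. We write $D\sim D'$ if $D-D'=(f)$ for some $f$, and
$|D|$ for the set of effective divisors equivalent to $D$. The rank of $D$ is
at least $r$ if $|D-E|\ne\emptyset$ for every effective $E$ of degree $r$.

We will use two known results without further comment.

\begin{theorem}[\cite{HKN,Luo}]\label{RankTheorem}
A divisor $D\in\Div_k(G)$ has the same rank on $\sigma_k(G)$ as on
$\Gamma_G$. In particular, if $|D|\neq\emptyset$ on $\Gamma_G$, then $D$ is
equivalent to an effective element of $\Div_k(G)$.
\end{theorem}

\begin{theorem}[Riemann's inequality \cite{BakerNorine,GK,MZ}]
On a metric graph of genus $g$, every divisor $D$ of degree at least $g$
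satisfies $|D|\ne\emptyset$.
\end{theorem}

All linear systems below are thus taken on metric graphs. The next three
lemmas are standard (compare \cite{BakerNorine,GK,MZ}), and we include their
short proofs.

\begin{lemma}\label{OrientationLemma}
Fix an acyclic orientation of a model of a metric graph, and let
$\nu=\sum_v(\operatorname{indeg}(v)-1)(v)$. Then $|\nu|=\emptyset$.
\end{lemma}

\begin{proof}
Suppose $\nu+(f)\geq0$, and let $X$ be the set where $f$ attains its minimum.
Each boundary point of $X$ is a pole of $f$, hence a vertex of the model. So
$X$ is a union of vertices and closed edges. By acyclicity, some vertex
$v\in X$ has no incoming edge contained in $X$. The coefficient of $(f)$ at
$v$ is then at most $-\operatorname{indeg}(v)$, a contradiction.
\end{proof}

\begin{lemma}\label{SlopeLemma}
Suppose $f$ has at most $b$ poles, counted with multiplicity. For all but
finitely many $t$, the set $f^{-1}(t)$ is finite, the slopes of $f$ at its
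points are nonzero, and their absolute values add up to at most $b$. In
particular, every slope of $f$ has absolute value at most $b$.
\end{lemma}

\begin{proof}
Exclude the values of $f$ at vertices, zeros and poles. The restriction of $f$
to $\{f\le t\}$ has a divisor of degree zero. Hence the sum in question is
minus the degree of the part of $(f)$ supported in $\{f<t\}$.
\end{proof}

A {\em strand} is a path $e:[0,\ell]\to\Gamma_G$ between distinct vertices of
$G$, parametrized by arc length, whose interior points all have valence $2$.

\begin{lemma}\label{StrandLemma}
Let $e$ be a strand.
\begin{enumerate}
\item If $a_i\in\ZZ$ and $x_i\in[0,\ell]$ satisfy $\sum a_i=0$ and
$\sum a_ix_i=0$, then $\sum a_i(e(x_i))\sim0$.
\item Suppose $f$ has at most one pole in the interior of $e$, counted with
multiplicity. If the slope of $f\circ e$ is negative somewhere, then it is
nonpositive from there on.
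\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the function equal to $-\sum a_i\max(x-x_i,0)$ at $e(x)$ and to
$0$ off $e$. For (2), note that the slope rises at most once, and by at most
$1$.
\end{proof}

By part (1), any $D\in\Div_k(G)$ can be modified on $e$, within its class and
within $\Div_k(G)$, so that its part in the interior of $e$ is either zero or
a single point with coefficient $1$. We call this {\em normalizing} $D$ along
$e$. It preserves effectivity, because $(e(x))+(e(x'))$ is equivalent to
$(e(0))+(e(x+x'))$ or to $(e(x+x'-\ell))+(e(\ell))$.

\subsection{Networks}

A {\em network} is a graph $H$ with two distinct marked vertices $o,o'$,
called its terminals. The {\em series composition} of two networks identifies
$o_1'$ with $o_2$, and has terminals $o_1,o_2'$. The {\em parallel
composition} identifies $o_1$ with $o_2$ and $o_1'$ with $o_2'$. A network is
{\em series-parallel} if it can be built from single edges by these two
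operations. An {\em $L$-long subdivision} of a network replaces each edge by a
path with at least $L$ edges; these paths may have different lengths.

A network is {\em cyclic} if the class of $(o')-(o)$ generates $\Jac(H)$, the
finite group of divisor classes of degree zero on $H$. The following lemma is
proved in Appendix~\ref{CyclicAppendix}.

\begin{lemma}\label{CyclicLemma}
For every $L$, every series-parallel network has a cyclic $L$-long
subdivision.
\end{lemma}

\section{The Reduction Lemma}\label{ReductionSection}

\subsection{Dominating divisors}

A {\em family} on $H$ is a nonempty finite subset $\A\subset\Div(H)$. Its
members need not be effective, and their degrees may differ. A divisor $D$
{\em dominates} $\A$ if $|D-A|\ne\emptyset$ for all $A\in\A$. We put
\[
\delta_k(H,\A)=\min\{\deg(D)\;:\;D\in\Div_k(H)\text{ dominates }\A\}.
\]
If $a$ is the largest degree of a member of $\A$, then
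\begin{equation}\label{eq:bounds}
a\le\delta_k(H,\A)\le a+g(H).
\end{equation}
We write $\A+\B=\{A+B: A\in\A,\ B\in\B\}$, and $r\A=\A+\dots+\A$ with $r$
summands.

The invariant $\delta_k$ is additive under gluing at a vertex. The proof is
the usual decomposition of a linear system at a cut vertex, as used for
example in \cite{PS}.

\begin{lemma}\label{GluingLemma}
Let $H$ be the union of graphs $H_1$ and $H_2$ meeting in a single vertex $v$,
and let $\A_i$ be a family on $H_i$. If $D_i$ dominates $\A_i$ on $H_i$ for
$i=1,2$, then $D_1+D_2$ dominates $\A_1+\A_2$. Moreover,
\[
\delta_k(H,\A_1+\A_2)=\delta_k(H_1,\A_1)+\delta_k(H_2,\A_2).
\]
\end{lemma}

\begin{proof}
A rational function on one piece extends by a constant to the other. This
gives the first assertion and the inequality $\le$.

Conversely, suppose $D\in\Div_k(H)$ dominates $\A_1+\A_2$, and write
$D=D_1+D_2$ with $D_i\in\Div_k(H_i)$. Let $c_i$ be the least integer such that
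$D_i+c_i(v)$ dominates $\A_i$ on $H_i$. Choose $A_i\in\A_i$ with
$|D_i+(c_i-1)(v)-A_i|=\emptyset$, and choose $f$ with $D-A_1-A_2+(f)\ge0$.
Let $f_i$ be the restriction of $f$ to $\Gamma_{H_i}$. Then $D_i-A_i+(f_i)$ is
effective away from $v$, so its coefficient at $v$ is at most $-c_i$. The sum
of these two coefficients is nonnegative, whence $c_1+c_2\le0$. Therefore
\[
\deg(D)\ \ge\ \sum_{i=1}^2\deg(D_i+c_i(v))\ \ge\
\sum_{i=1}^2\delta_k(H_i,\A_i). \qedhere
\]
\end{proof}

For $a\in\ZZ$, let $\J_a(H)\subset\Div(H)$ be a set of representatives for the
divisor classes of degree $a$ on the finite graph $H$.

\begin{lemma}\label{AllClassesLemma}
A divisor $D\in\Div_k(H)$ dominates $\J_a(H)$ if and only if
$\deg(D)\ge a+g(H)$.
\end{lemma}

\begin{proof}
The condition is sufficient by Riemann's inequality. For necessity, it is
enough to show that no $D$ of degree $a+g(H)-1$ dominates $\J_a(H)$. Normalize
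$D$ along every edge of $H$, and let $X$ be the set of points of its support
which are not vertices of $H$. Order $V(H)\cup X$ linearly, with $X$ last, and
orient each edge of the corresponding model toward its larger end. The divisor
$\nu$ of this orientation has degree $g(H)-1$ and has coefficient $1$ at every
point of $X$. So $D-\nu$ lies in $\Div(H)$ and is equivalent to some
$A\in\J_a(H)$. By Lemma~\ref{OrientationLemma}, $|D-A|=\emptyset$.
\end{proof}

\subsection{Adding a long path}

Joining the terminals of a network by a long path, and placing one extra point
far from both ends of that path, does not affect whether a linear system is
empty.

\begin{lemma}\label{LongPathLemma}
Let $H$ be a network, and let $H'$ be obtained by adding a strand $z$ of
length $\ell$ from $o$ to $o'$. Let $F$ be a divisor on $\Gamma_H$ whose
positive part has degree at most $b$. Suppose that $\lambda>(b+1)|E(H)|$ and
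$\lambda\le\theta\le\ell-\lambda$. Then $|F|\neq\emptyset$ on $\Gamma_H$ if
and only if $|F+(z(\theta))|\ne\emptyset$ on $\Gamma_{H'}$.
\end{lemma}

\begin{proof}
Suppose $F+(f)=E\ge0$ on $\Gamma_H$, and put $t=f(o')-f(o)$. By
Lemma~\ref{SlopeLemma}, $|t|<\lambda$. Extend $f$ along $z$ with slope
$\operatorname{sgn}(t)$ between $\theta$ and $\theta+t$, and with slope $0$
elsewhere. This shows that $F+(z(\theta))\sim E+(z(\theta+t))$ on
$\Gamma_{H'}$.

Now suppose $F+(z(\theta))+(f)\ge0$ on $\Gamma_{H'}$. Applying
Lemma~\ref{SlopeLemma} along a path in $H$ gives $|f(o')-f(o)|<\lambda$. If
the outgoing slope of $f$ at $o$ along $z$ were negative, then the slope would
be at most $-1$ on $(0,\theta)$ and nonpositive on $(\theta,\ell)$. This would
give $f(o')\le f(o)-\lambda$, which is false. So this outgoing slope is
nonnegative, and by symmetry so is the one at $o'$. Restricting $f$ to
$\Gamma_H$ can therefore only increase the coefficients of its divisor at $o$
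and $o'$. Hence $F+(f|_{\Gamma_H})\ge0$.
\end{proof}

\subsection{From families to gonality}

\begin{lemma}[Reduction Lemma]\label{ReductionLemma}
Let $H$ be a cyclic network, let $\B$ be a family on $H$, and let $R\in\NN$.
There are a graph $G$ and an integer $M$ such that
\[
\gon_r(\sigma_k(G))=\delta_k(H,r\B)+rM+1
\]
for all $k\in\NN$ and $1\le r\le R$. If $H$ is simple and series-parallel,
then $G$ can be chosen simple and planar, with treewidth at most $2$.
\end{lemma}

\begin{proof}
We first move the family to the terminals. We then replace each member by
divisors supported at single vertices. Finally, we attach graphs at these
vertices which turn domination into a condition on the rank.

\medskip

{\bf Step 1.} Since $H$ is cyclic, for sufficiently large $M$ every $B\in\B$
satisfies
\[
B+M(o)\sim\alpha_B(o')+\beta_B(o),
\]
with integers $\alpha_B\ge0$ and $\beta_B\ge1$ such that
$m_B:=\alpha_B+\beta_B\ge g(H)+2$. Replacing each $B$ by the right-hand side
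increases $\delta_k(H,r\B)$ by $rM$. We make this replacement, and must now
find $G$ with $\gon_r(\sigma_k(G))=\delta_k(H,r\B)+1$. Put
\[
d=R\max_B m_B+g(H)+1 .
\]
By (\ref{eq:bounds}), $\delta_k(H,r\B)+1\le d$ for all $k$ and all $r\le R$.

\medskip

{\bf Step 2.} Choose an integer $\lambda>(d+2)|E(H)|$ divisible by every
$m_B$. Form $H'$ by adding a strand $z$ of length $\ell=4R\lambda$ from $o$ to
$o'$. For $B\in\B$ and $j\in\{0,1\}$, the point
\[
v_{B,j}=z\left(\frac{\alpha_B\ell+2j\lambda}{m_B}\right)
\]
is a vertex of $H'$. Let $\T$ be the family of all the divisors
$T_{B,j}=m_B(v_{B,j})$. With $\eta=(z(2\lambda))-(o)$,
Lemma~\ref{StrandLemma}(1) gives
\[
T_{B,j}\sim B+j\eta\qquad\text{on }\Gamma_{H'} .
\]
We claim that, for $r\le R$,
\begin{equation}\label{eq:step2}
\delta_k(H',r\T)=\delta_k(H,r\B)+1 .
\end{equation}

Let $D\in\Div_k(H)$ be a divisor of least degree dominating $r\B$. Since the
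members of $\B$ are effective, we may take $D$ to be effective. Each
$T\in r\T$ is equivalent to $B+j\eta$ for some $B\in r\B$ and $0\le j\le R$,
and then
\[
D+(z(\ell-\lambda))-T\ \sim\ D-B+(z(\ell-\lambda-2j\lambda)).
\]
As $\ell-\lambda-2j\lambda\ge\lambda$, Lemma~\ref{LongPathLemma} shows that
$D+(z(\ell-\lambda))$ dominates $r\T$. This proves the inequality $\le$ in
(\ref{eq:step2}).

Conversely, let $D\in\Div_k(H')$ dominate $r\T$, with $\deg(D)\le d$. Take $D$
to be effective and normalized along $z$. Write $D=D_0+(z(\theta))$, where
$0\le\theta<\ell$ and $D_0\in\Div_k(H)$. (If $D$ has no point in the interior
of $z$, take $\theta=0$.) Since $2\lambda\le\ell/2$, there is a $j\in\{0,1\}$
for which $\theta-2j\lambda$ has distance at least $\lambda$ from $\ell\ZZ$.
For this $j$,
\[
D-j\eta\sim D_1+(z(\theta')),\qquad \lambda\le\theta'\le\ell-\lambda,
\]
where $D_1$ is either $D_0$ or $D_0+(o)-(o')$. For any $B_1,\dots,B_r\in\B$,
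we therefore have
\[
D-T_{B_1,j}-T_{B_2,0}-\dots-T_{B_r,0}\ \sim\
D_1-\sum_{i=1}^rB_i+(z(\theta')).
\]
The left side has a nonempty linear system. The positive part of
$D_1-\sum B_i$ has degree at most $d+1$, so Lemma~\ref{LongPathLemma} gives
$|D_1-\sum B_i|\ne\emptyset$ on $\Gamma_H$. Thus $D_1$ dominates $r\B$. Its
degree is $\deg(D)-1$, and (\ref{eq:step2}) follows.

\medskip

{\bf Step 3.} For $T=m(v)\in\T$, a {\em banana of type $T$} consists of a new
vertex, called its tip, joined to $v$ by $m$ strands of length $2$. We call
$v$ its base. Let $G$ be obtained from $H'$ by attaching $d+R$ bananas of each
type. If $H$ is simple and series-parallel, then $G$ is obtained by gluing
simple series-parallel graphs at cut vertices, so it is simple and planar with
treewidth at most $2$. It remains to prove that, for $r\le R$,
\begin{equation}\label{eq:step3}
\gon_r(\sigma_k(G))=\delta_k(H',r\T).
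\end{equation}

If $p$ is a point on a banana of type $T$, then $|T-(p)|\ne\emptyset$: move
the $m$ points of $T$ at equal speed along the $m$ strands until one of them
reaches $p$. Now let $D\in\Div_k(H')$ dominate $r\T$, and let $E$ be an
effective divisor of degree $r$ on $\Gamma_G$. Write
$E=E'+(p_1)+\dots+(p_j)$, where $E'$ is effective and supported on
$\Gamma_{H'}$, and $p_i$ lies on a banana of type $T_i$. It suffices to show
that
\[
|D-T_1-\dots-T_j-E'|\neq\emptyset\qquad\text{on }\Gamma_{H'}.
\]
If $j=r$, this is our hypothesis. If $j<r$, recall that $D$ dominates $r\T$
and that every member of $\T$ has degree at least $g(H')+1$. The displayed
divisor therefore has degree at least $(r-j)g(H')\ge g(H')$, and Riemann's
inequality applies. So $D$ has rank at least $r$, which proves $\le$ in
(\ref{eq:step3}).

Conversely, let $D\in\Div_k(G)$ be effective, of rank at least $r$ and degree
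at most $d$. Let $\bar D\in\Div_k(H')$ be obtained by moving each point of $D$
on a banana to the base of that banana. We show that $\bar D$ dominates $r\T$.

Given $T_1,\dots,T_r\in\T$, we can select distinct bananas of these types
which contain no point of $D$ except possibly at their bases. Let
$w_1,\dots,w_r$ be their tips, and choose $f$ with $D-\sum(w_i)+(f)\ge0$. For
a banana $X$ with base $v$, let $s_X$ be the sum of the outgoing slopes of $f$
at $v$ into $X$, and let $d_X$ be the degree of $D$ on $X\setminus\{v\}$. The
degree of $(f)$ on $X\setminus\{v\}$ equals $s_X$. Hence $s_X+d_X\ge0$ for
every banana.

Suppose $X$ is the selected banana with tip $w_i$. Then $f$ is concave on each
strand of $X$, and some outgoing slope at $w_i$ is negative. It follows that
$f(v)<f(w_i)$. By concavity again, every strand of $X$ leaves $v$ with positive
slope, so $s_X\ge\deg(T_i)$.

At any point $v$ of $\Gamma_{H'}$, the coefficient of
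$\bar D+(f|_{\Gamma_{H'}})$ is that of $D+(f)$ plus $\sum_X(s_X+d_X)$, where
the sum is over the bananas based at $v$. We conclude that
$\bar D+(f|_{\Gamma_{H'}})\ge T_1+\dots+T_r$. This proves (\ref{eq:step3}).
\end{proof}

\section{Linear equations and dominating divisors}\label{EquationSection}

\subsection{Realizable functions}

Call $\varphi:\NN\to\ZZ$ {\em realizable} if there are a series-parallel
network $N$ and an integer $L$ with the following property: every $L$-long
subdivision $H$ of $N$ carries a family $\A$ such that
$\delta_k(H,\A)=\varphi(k)$ for all $k$. We require this for every long
subdivision so that Lemma~\ref{CyclicLemma} can be applied later.

\begin{lemma}\label{ClosureLemma}
If $\varphi$ and $\psi$ are realizable and $c\in\ZZ$, then $\varphi+\psi$,
$\varphi+c$ and $\max(\varphi,c)$ are realizable.
\end{lemma}

\begin{proof}
For the sum, compose the two networks in series and use
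Lemma~\ref{GluingLemma}. For $\varphi+c$, add $c(o)$ to every member of $\A$.
For $\max(\varphi,c)$, replace $\A$ by $\A\cup\J_{c-g(H)}(H)$ and use
Lemma~\ref{AllClassesLemma}.
\end{proof}

\subsection{Encoding a system of equations}

In the next lemma, the variables are the positions of points on strands, and
each equation corresponds to a cycle through some of those strands.

\begin{lemma}\label{EquationLemma}
Let $n\ge1$, and let $P\subseteq[0,1]^n$ be defined by finitely many equations
\begin{equation}\label{eq:linear}
\sum_{i\in S}y_i=c,\qquad S\subseteq\{1,\dots,n\},\quad c\in\{0,\dots,n\}.
\end{equation}
Put $\chi_P(k)=0$ if $P$ meets $\frac1k\ZZ^n$, and $\chi_P(k)=1$ otherwise.
Then $\chi_P$ is realizable.
\end{lemma}

\begin{proof}
Let $N$ have vertices $v_0,\dots,v_n$, with $n+2$ parallel edges from $v_i$ to
$v_{i+1}$ for each $0\le i\le n$, where $v_{n+1}=v_0$. With terminals $v_0$
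and $v_1$, this is a series-parallel network.

Let $H$ be a $(2n+2)$-long subdivision of $N$, and let $g=g(H)$. Write $E_i$
for the $i$-th set of $n+2$ strands, parametrized from $v_i$ to $v_{i+1}$.
Write $\ell_e$ for the length of a strand $e$, and put
$\mu_e=\lfloor\ell_e/2\rfloor$. Then $e(\mu_e+t)$ is an interior point of $e$
whenever $|t|\le n$. For $1\le i\le n$, fix a strand $e_i\in E_i$. For
$y\in[0,1]^n$, define
\[
D(y)=\sum_{i=1}^n(e_i(y_i)).
\]
Let $\A_0$ be the family consisting of $0$ and the divisors
\[
A_i=(e_i(1))-(v_{i+1}),\qquad 1\le i\le n .
\]

\medskip

{\bf Claim 1:} A divisor $D\in\Div_k(H)$ of degree at most $n$ dominates
$\A_0$ if and only if $D\sim D(y)$ for some $y\in[0,1]^n\cap\frac1k\ZZ^n$.

\medskip

Every $D(y)$ dominates $\A_0$, since
$(e_i(y_i))-A_i\sim(e_i(\ell_{e_i}-1+y_i))$.

Conversely, suppose $D$ dominates $\A_0$. We may take $D$ to be effective and
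normalized along every strand in $E_0\cup\dots\cup E_n$. The $n$ segments
$e_i([0,1])$ are disjoint, so it is enough to show that each contains a point
of $D$. Suppose that $e_i([0,1])$ does not, and choose $f$ with
$D-A_i+(f)\ge0$.

The function $f$ has at most $n+1$ poles. Consecutive vertices $v_j$ are
joined by $n+2$ strands, so Lemma~\ref{SlopeLemma} forces
$f(v_0)=\dots=f(v_n)$. There is at most one pole in the interior of each
strand. By Lemma~\ref{StrandLemma}(2), all outgoing slopes at $v_i$ are
therefore nonnegative. Since $v_i$ is not a pole, they are all zero. Now $f$
has no pole on $e_i([0,1])$ and has a zero at $e_i(1)$. Its slope along $e_i$
is thus nonpositive before this point, negative just after it, and nonpositive
from then on. So $f(v_{i+1})<f(v_i)$, a contradiction. This proves Claim 1.

\medskip

{\bf Claim 2:} For each equation (\ref{eq:linear}) there is a divisor
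$A_{S,c}\in\Div(H)$ of degree $n-g+1$ such that, for $y\in[0,1]^n$,
\[
|D(y)-A_{S,c}|\ne\emptyset\quad\Longleftrightarrow\quad\sum_{i\in S}y_i=c .
\]

\medskip

For a strand $e$ and $|t|\le n$, let $[e;t]$ be the class of
$(e(s+t))-(e(s))$. By Lemma~\ref{StrandLemma}(1), this is independent of $s$
and additive in $t$. For $0<t\le n$, the divisor of the function
$\min(\operatorname{dist}(\cdot,v_i),t)$ has class
$\sum_{e\in E_i}[e;t]-\sum_{e\in E_{i-1}}[e;t]$. Hence
\begin{equation}\label{eq:bundle}
\sum_{e\in E_i}[e;t]=\sum_{e\in E_0}[e;t]\qquad\text{for all } i .
\end{equation}

Choose strands $z_i\in E_i$ for $0\le i\le n$ such that, for $i\ge1$, we have
$z_i=e_i$ exactly when $i\in S$. They form a cycle $Z$, and there are $g-1$
strands outside $Z$. With $\mu=\mu_{z_0}$, put
\[
A_{S,c}=D(0)-\sum_{e\not\subset Z}(e(\mu_e))+(z_0(\mu+c))-(z_0(\mu)).
\]
The class of $D(y)-A_{S,c}$ is that of $\sum_{e\not\subset Z}(e(\mu_e))$, plus
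$\sum_i[e_i;y_i]-[z_0;c]$. For $i\in S$, equation (\ref{eq:bundle}) gives
\[
[e_i;y_i]=[z_0;y_i]+\sum_{e\in E_0\setminus\{z_0\}}[e;y_i]
-\sum_{e\in E_i\setminus\{z_i\}}[e;y_i].
\]
For $i\notin S$, the strand $e_i$ already lies outside $Z$. Collecting terms,
and putting $\epsilon=\sum_{i\in S}y_i-c$, we find that
\[
D(y)-A_{S,c}\ \sim\
\sum_{e\not\subset Z}(e(\mu_e+t_e))+(z_0(\mu+\epsilon))-(z_0(\mu))
\]
for some real numbers $t_e$ with $|t_e|\le n$.

If $\epsilon=0$, the right side is effective. If $\epsilon\ne0$, orient both
arcs of $Z$ from $z_0(\mu)$ to $z_0(\mu+\epsilon)$, and orient both parts of
every other strand $e$ toward $e(\mu_e+t_e)$. This orientation is acyclic, and
its divisor is the right side. By Lemma~\ref{OrientationLemma}, the linear
system is empty. This proves Claim 2.

\medskip

Let $\A$ consist of $\A_0$ and the divisors $A_{S,c}$ for the equations
defining $P$. By the two claims, $\delta_k(H,\A)\ge n$, with equality exactly
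when $P$ meets $\frac1k\ZZ^n$. On the other hand, $D(0)+(v_0)$ dominates $\A$:
it dominates $\A_0$, and subtracting $A_{S,c}$ from it leaves a divisor of
degree $g$. So $\delta_k(H,\A)=n+\chi_P(k)$, and Lemma~\ref{ClosureLemma}
removes the constant.
\end{proof}

\begin{example}
Take $n=4$, and require every three of the four coordinates to have sum $1$.
Then $P=\{(\frac13,\frac13,\frac13,\frac13)\}$. The graph $H$ is a pentagon in
which each side is replaced by six long strands. For the family just
constructed, $\delta_k(H,\A)$ equals $4$ when $3\mid k$, and $5$ otherwise.
\end{example}

\subsection{Admissible functions}

\begin{theorem}\label{RealizableTheorem}
Every admissible function is realizable.
\end{theorem}

\begin{proof}
For $U\subseteq\NN$, let $\chi_U$ be the function equal to $0$ on $U$ and to
$1$ elsewhere. We begin with the sets
\[
U_{m,a}=\{k\in\NN\;:\;m\mid k,\ k\ge a\},\qquad m,a\in\NN .
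\]
Consider variables $x_0,\dots,x_m$, $w_0,\dots,w_{2a}$, $s$, $t$ in $[0,1]$,
subject to
\begin{align*}
x_0+x_i&=1\quad(1\le i\le m), & x_1+\dots+x_m&=1,\\
w_0+w_i&=1\quad(1\le i\le 2a), & w_1+\dots+w_a+s&=1,\\
&& w_1+\dots+w_{2a}+t&=2 .
\end{align*}
The solutions have $x_1=\dots=x_m=1/m$ and $w_1=\dots=w_{2a}=w$, where $w$ is
any number in $[\frac1{2a},\frac1a]$. The other coordinates are $1-1/m$,
$1-w$, $1-aw$ and $2-2aw$. The interval $[\frac{k}{2a},\frac ka]$ contains an
integer exactly when $k\ge a$. So there is a solution with coordinates in
$\frac1k\ZZ$ exactly when $k\in U_{m,a}$. By Lemma~\ref{EquationLemma},
$\chi_{U_{m,a}}$ is realizable. The case $m=a=1$ gives the zero function.

Next, let $U$ be nonempty, closed under taking multiples, and eventually
periodic, say with period $N$ from $k_0$ on. Let $k\in U$. If $k<k_0$, then
$k\in U_{k,1}\subseteq U$. If $k\ge k_0$ and $m=\gcd(k,N)$, then
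$k\in U_{m,k_0}\subseteq U$, because every multiple of $m$ is congruent modulo
$N$ to a positive multiple of $k$. Thus $U$ is a finite union
$U_1\cup\dots\cup U_q$ of sets of the form $U_{m,a}$, and
\[
\chi_U=\max(\chi_{U_1}+\dots+\chi_{U_q}-q+1,\ 0)
\]
is realizable by Lemma~\ref{ClosureLemma}.

Finally, an admissible function $\varphi$ is bounded, and
\[
\varphi=\min\varphi+\sum_{\min\varphi\le d<\max\varphi}\chi_{\{\varphi\le d\}} .
\]
Each set $\{\varphi\le d\}$ in this sum is of the kind just treated. Another
application of Lemma~\ref{ClosureLemma} completes the proof.
\end{proof}

\section{Gonality under subdivision}\label{MainSection}

\subsection{The necessary conditions}

The implication (1)$\Rightarrow$(2) of Theorem~\ref{MainTheorem} comes from
the known polyhedral structure of Brill--Noether loci (see \cite{GK,LPP}).

\begin{lemma}\label{NecessityLemma}
For every graph $G$ and every $r\geq1$, the function
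$k\mapsto\gon_r(\sigma_k(G))$ is admissible.
\end{lemma}

\begin{proof}
Since $\Div_k(G)\subseteq\Div_{mk}(G)$, the inequality for multiples follows
from Theorem~\ref{RankTheorem}. The function takes values between $r$ and
$g(G)+r$. It therefore suffices to show, for each $d\ge r$, that
\[
U=\{k\in\NN:\gon_r(\sigma_k(G))\le d\}
\]
is eventually periodic.

The space $\Gamma_G^d$ is a finite union of cubes $[0,1]^d$, one for each
$d$-tuple of edges. By the tropical Abel--Jacobi theorem \cite{MZ}, the
divisor classes of degree $d$ form a real torus, and the map
$x\mapsto[\sum(x_i)]$ is affine on each cube. Hence the relation
\[
\sum_{i=1}^d(x_i)\sim\sum_{i=1}^r(p_i)+\sum_{i=1}^{d-r}(q_i)
\]
defines a finite union of polytopes in each product of cubes. The divisor
$\sum(x_i)$ has rank at least $r$ exactly when for every $p$ there is a $q$
satisfying this relation. By Fourier--Motzkin elimination, this is a Boolean
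combination of linear inequalities in $x$. So it defines a finite union of
convex subsets $Q$ of the cubes.

It follows that $U$ is a finite union of sets
$\{k:Q\cap\frac1k\ZZ^d\ne\emptyset\}$. Each of these is closed under addition:
if $x,x'\in Q$ and $kx,k'x'\in\ZZ^d$, then $(kx+k'x')/(k+k')$ lies in $Q$. A
nonempty subsemigroup of $\NN$ contains all large multiples of its greatest
common divisor, and is therefore eventually periodic.
\end{proof}

\subsection{Prescribing several ranks}

For $R=1$, the implication (2)$\Rightarrow$(1) already follows from
Theorem~\ref{RealizableTheorem}, Lemma~\ref{CyclicLemma} and the Reduction
Lemma. For larger $R$, we need a single family $\B$ such that
$\delta_k(H,r\B)-\varphi_r(k)$ is independent of $k$ for every $r\le R$. We
use $R$ types of divisors, chosen so that the only sums of $r$ members which
matter contain one member of each of the first $r$ types.

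\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
By Lemma~\ref{NecessityLemma}, it remains to construct $G$ from admissible
functions $\varphi_1,\dots,\varphi_R$. After adding constants, we may assume
that they all take values in $[0,\Phi]$ for some $\Phi\in\NN$. By
Theorem~\ref{RealizableTheorem}, each $\varphi_j$ is realized by a
series-parallel network, whose genus we denote by $g_j$. Define
$\gamma_R,\dots,\gamma_1$, in this order, by
\[
\gamma_j=R\Phi+\sum_{i=1}^Rg_i+\sum_{i>j}\gamma_i .
\]

Compose in series the $R$ realizing networks, followed by networks consisting
of $\gamma_R+1,\dots,\gamma_1+1$ parallel edges. By Lemma~\ref{CyclicLemma},
the result has a cyclic $L$-long subdivision $H$, with $L\ge2$ as large as we
wish. Thus $H$ is a simple series-parallel network, made of consecutive pieces
\[
H_1,\ \dots,\ H_R,\ C_R,\ \dots,\ C_1 ,
\]
where $g(H_j)=g_j$ and $g(C_j)=\gamma_j$. For large $L$, each $H_j$ carries a
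family $\A_j$ with $\delta_k(H_j,\A_j)=\varphi_j(k)$. Let $a_j$ be the largest
degree of a member of $\A_j$. By (\ref{eq:bounds}), $a_j\le\Phi$ and
$a_j+g_j\ge0$. Put
\[
\B_j=\sum_{i<j}\J_0(H_i)+\A_j+\J_0(C_j),\qquad \B=\B_1\cup\dots\cup\B_R .
\]

Fix $r\le R$. Up to linear equivalence, the family $\B_1+\dots+\B_r$ is a sum
of families on the individual pieces, as shown in the table. The last column
follows from Lemma~\ref{AllClassesLemma} and the choice of $\A_r$.
\[
\begin{array}{l|l|l}
\text{piece}&\text{family}&\delta_k\\ \hline
H_i,\ i<r&\A_i+\J_0(H_i)&a_i+g_i\\
H_r&\A_r&\varphi_r(k)\\
C_i,\ i\le r&\J_0(C_i)&\gamma_i\\
\text{all others}&\{0\}&0
\end{array}
\]
Repeated use of Lemma~\ref{GluingLemma} gives
\begin{equation}\label{eq:product}
\delta_k(H,\B_1+\dots+\B_r)=\varphi_r(k)+\sum_{i<r}(a_i+g_i)
+\sum_{i\le r}\gamma_i .
\end{equation}
Moreover, the minimum is attained by a divisor
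\[
D=\sum_{i\le r}D_i+\sum_{i\le r}\gamma_i(u_i),
\]
where $D_i\in\Div_k(H_i)$ has nonnegative degree and $u_i$ is the vertex at
which $C_i$ meets the preceding piece.

We claim that $D$ dominates the whole of $r\B$. Let $B$ be a sum of $r$
divisors, taken from $\B_{j_1},\dots,\B_{j_r}$. If
$\{j_1,\dots,j_r\}=\{1,\dots,r\}$, there is nothing to prove. Otherwise some
$j\le r$ is missing, so $B$ has no component on $C_j$. Let $Y$ be the union of
all the pieces preceding $C_j$. Then $u_j\in Y$ and $g(Y)=\gamma_j-R\Phi$. We
can write
\[
D-B=F+\sum_{i<j}F_i ,
\]
where $F_i$ is a divisor of degree $\gamma_i$ on $C_i$, and $F$ is supported
on $\Gamma_Y$ and has degree at least $\gamma_j-R\Phi$. By Riemann's
inequality, each summand is equivalent to an effective divisor on its own
subgraph. These subgraphs are attached to the rest of $H$ at cut vertices, so
$|D-B|\ne\emptyset$. This proves the claim.

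Hence $\delta_k(H,r\B)$ equals the right side of (\ref{eq:product}), for all
$k$ and all $r\le R$. The Reduction Lemma now supplies the graph $G$.
\end{proof}

\subsection{Some applications}

We can now say exactly which subdivisions can attain the minimum in
(\ref{eq:min}).

\begin{corollary}
Let $r\ge1$ and $U\subseteq\NN$. There is a graph $G$ with
\[
U=\{k\in\NN:\gon_r(\sigma_k(G))=\gon_r(\Gamma_G)\}
\]
if and only if $U$ is nonempty, eventually periodic and closed under taking
multiples.
\end{corollary}

\begin{proof}
The conditions are necessary by (\ref{eq:min}) and
Lemma~\ref{NecessityLemma}. If they hold, then $\chi_U$ is admissible. Apply
Theorem~\ref{MainTheorem} with $\varphi_r=\chi_U$, and use (\ref{eq:min})
again.
\end{proof}

The next corollary shows that every denominator can be forced, and that
subdivisions of bounded order do not even determine $\gon_r(\Gamma_G)$ up to a
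bounded error.

\begin{corollary}
Let $r,m,c\in\NN$.
\begin{enumerate}
\item There is a simple planar graph $G$ for which
$\gon_r(\sigma_k(G))-\gon_r(\Gamma_G)$ equals $0$ when $m\mid k$, and $c$
otherwise.
\item There is a simple planar graph $G$ for which this difference equals $0$
when $k\ge m$, and $c$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\varphi_r=c\chi_{U_{m,1}}$ in the first case and
$\varphi_r=c\chi_{U_{1,m}}$ in the second.
\end{proof}

Finally, the instances of Baker's subdivision conjecture in different ranks
are independent of one another.

\begin{corollary}
For every $I\subseteq\{1,\dots,R\}$, there is a graph $G$ such that, for
$1\le r\le R$, we have $\gon_r(G)=\gon_r(\Gamma_G)$ if and only if $r\in I$.
\end{corollary}

\begin{proof}
Take $\varphi_r=0$ for $r\in I$, and $\varphi_r=\chi_{U_{2,1}}$ otherwise.
\end{proof}

\begin{remark}\label{BNRemark}
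The graphs constructed here are not counterexamples to Brill--Noether
existence in the ranks we prescribe. In the notation of the Reduction Lemma,
their gonalities in these ranks are at most $d$, while the bananas alone
contribute more than $2d$ to the genus. Theorem~\ref{MainTheorem} does show
that a general descent principle from $\sigma_k(G)$ to $G$ is false for every
$k\ge2$. An argument for the existence conjecture which passes through a
subdivision must therefore use more than the existence of a divisor of the
required degree and rank on that subdivision; for example, it might use the
nonnegativity of the Brill--Noether number in the descent itself.
\end{remark}

\appendix

\section{Series-parallel networks with cyclic Jacobian}\label{CyclicAppendix}

Here we prove Lemma~\ref{CyclicLemma}. For a network $H$, let $\tau$ be the
number of spanning trees. Let $\tau'$ be the number of spanning forests with
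two components, one containing $o$ and the other $o'$. The following criterion
is known; see Lorenzini \cite{Lorenzini} and Brandfonbrener et al.\
\cite{TwoVertex}.

\begin{lemma}\label{CoprimeLemma}
If $\gcd(\tau,\tau')=1$, then $H$ is cyclic.
\end{lemma}

\begin{proof}
By Kirchhoff's theorems, $\Jac(H)$ has order $\tau$, and the effective
resistance between $o$ and $o'$ is $\tau'/\tau$. If $m((o')-(o))$ is the
Laplacian of an integer-valued function $f$, then $m\tau'/\tau=f(o')-f(o)$ is
an integer, so $\tau\mid m$. Thus $(o')-(o)$ has order $\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{CyclicLemma}]
Fix $L$. We prove a stronger statement by induction on the number of edges.
For every $Q\in\NN$, and for each of the two conditions
\[
\text{(a) } Q\mid\tau',\qquad\qquad\text{(b) }\gcd(Q,\tau')=1,
\]
a series-parallel network has an $L$-long subdivision which satisfies that
condition and has $\gcd(\tau,\tau')=1$. By Lemma~\ref{CoprimeLemma}, this is
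enough.

A path of length $\ell$ has $(\tau,\tau')=(1,\ell)$, which settles the case of
a single edge. For a composition of two networks, first subdivide the first
one so that $\gcd(\tau_1,\tau_1')=1$ and the desired condition holds for
$\tau_1'$.

For a series composition, we have
\[
\tau=\tau_1\tau_2,\qquad\tau'=\tau_1'\tau_2+\tau_1\tau_2' .
\]
Subdivide the second network so that $\gcd(\tau_2,\tau_2')=1$ and
$Q\tau_1\mid\tau_2'$. Then $\tau_2$ is prime to $Q\tau_1$. Since
$\tau'\equiv\tau_1'\tau_2\pmod{Q\tau_1}$, the number $\tau'$ is prime to
$\tau_1$ and satisfies the desired condition. Since
$\tau'\equiv\tau_1\tau_2'\pmod{\tau_2}$, it is also prime to $\tau_2$.

For a parallel composition, we have
\[
\tau=\tau_1\tau_2'+\tau_1'\tau_2,\qquad\tau'=\tau_1'\tau_2' .
\]
Subdivide the second network so that $\gcd(\tau_2,\tau_2')=1$ and $\tau_2'$ is
prime to $Q\tau_1'$. Then $\tau'$ satisfies the desired condition. Reducing
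$\tau$ modulo $\tau_1'$ and modulo $\tau_2'$ shows that it is prime to both.
\end{proof}

\end{document}
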